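# Rotating black holes with independent angular momenta in Einstein–Gauss–Bonnet theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Einstein–Gauss–Bonnet gravity has rotating, asymptotically anti-de Sitter black holes with a spherical horizon and with all angular momenta independent. At finite Gauss–Bonnet coupling they form analytic families through the static black holes, and the slow-rotation expansion converges. This holds for every horizon radius in dimension $d\ge7$, and in an explicit range of radii and couplings for $d=5,6$. For $d=5$ with equal spins, the case studied numerically by Brihaye and Radu, it holds for every radius and every positive coupling below the Chern–Simons value. We also show that almost every nonextremal Kerr–AdS black hole, however fast it rotates, persists at small coupling. The proofs apply to general Lovelock theories.

## 1. Introduction

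Einstein–Gauss–Bonnet (EGB) gravity is the simplest of Lovelock's extensions of general relativity [1]. Its static black holes have been known explicitly since the work of Boulware and Deser and of Wheeler [2]. No closed-form counterpart of the Kerr–AdS metrics [3] is known at generic coupling.

Brihaye and Radu [4] gave numerical evidence for five-dimensional rotating EGB black holes with a negative cosmological constant. They took the two angular momenta equal, which reduces the field equations to ordinary differential equations, and left the case of distinct angular momenta open. Later numerical work treated higher odd dimensions [5], asymptotically flat solutions with equal spins or a single spin [6], and cubic Lovelock theory [7]. Analytic results include truncated expansions in the rotation [8] or in the coupling [9], and exact rotating metrics at degenerate couplings such as the Chern–Simons point [10]. To our knowledge, the existence of rotating AdS black holes with a spherical horizon has not been proved at any nondegenerate nonzero coupling, even for equal spins.

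The aim of this paper is to give such a proof, for independent spins and in every dimension $d\ge5$. Theorem 1 treats small rotation at finite coupling. Theorem 2 treats finite rotation at small coupling. In both cases the metrics solve the full nonlinear equations.

We apply the implicit function theorem to complex metrics on the Euclidean manifold. This method is due to Chruściel, Delay and Klinger [11], who used it for Einstein gravity with matter, building on Graham and Lee [12, 13]. Albin [14] extended the Graham–Lee theorem to Lovelock metrics near hyperbolic space. For a black hole at finite coupling, the principal symbol depends on the curvature and need not be elliptic, and stationary zero modes have to be excluded. Most of the work below concerns these two points.

## 2. The general formalism

### 2.1 The field equations and the static solutions

Let $d=n+2\ge5$. A Lovelock theory is specified by a polynomial $W(\psi)=\sum_{2k\le n+1}c_k\psi^k$. Its field equations are

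$$
\mathcal E^A_B\equiv-\frac{n(n+1)}2\sum_k c_k\frac{(n+1-2k)!}{2^k(n+1)!}\,
\delta^{AC_1\dots C_{2k}}_{BD_1\dots D_{2k}}R^{D_1D_2}{}_{C_1C_2}\cdots R^{D_{2k-1}D_{2k}}{}_{C_{2k-1}C_{2k}}=0 .
\tag{2.1}
$$

The tensor $\mathcal E$ is divergence-free for every metric. The EGB Lagrangian

$$
R+\frac{n(n+1)}{\ell^2}+\frac{\alpha}{2(n-1)(n-2)}L_{GB}
$$

has $W=\ell^{-2}+\psi+\alpha\psi^2/2$. For $n=3$ these are the conventions of [4].

We fix an AdS vacuum, that is, a negative root of $W$, at which $W'>0$. After choosing the unit of length and absorbing a factor into Newton's constant $G$, we have

$$
W(-1)=0,\qquad W'(-1)=1. \tag{2.2}
$$

Let $\gamma$ be the metric of the unit sphere $S^n$ and $V_n$ its volume. The static black holes [2] are

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\gamma,\qquad f=1-r^2\psi(r),\qquad W(\psi)=\frac m{r^{n+1}} . \tag{2.3}
$$

Here $m>0$, $\psi\to-1$ at infinity, and $r_h>0$ is the largest zero of $f$. Following Takahashi and Soda [15], we put $T(r)=r^{n-1}W'(\psi(r))$. We shall use two conditions on $[r_h,\infty)$:

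$$
\text{(H1)}\quad T,\ T',\ T''>0,\qquad\qquad \text{(H2)}\quad TT''<2T'^2 .
$$

Both hold in Einstein gravity, where $T=r^{n-1}$.

Assume (H1). Differentiating (2.3) gives

$$
rf'+2-2f=-r^3\psi'=\frac{(n+1)m}{T}. \tag{2.4}
$$

A second differentiation gives $r^2(f'/r)'=-(n+1)mT'/T^2<0$. Since $f'/r\to2$, it follows that $f'>0$ on $[r_h,\infty)$.

A dot will denote $r\,d/dr$. Define the positive functions

$$
\nu=\frac{rf'}{2f},\qquad p=\frac{rT'}{T},\qquad q=\frac{rT''}{T'} .
$$

By (2.4), $fT(\nu-1+1/f)$ is constant. Hence

$$
\dot\nu=-p\Big(\nu-1+\frac1f\Big)-2\nu(\nu-1),\qquad \dot p=p(1+q-p). \tag{2.5}
$$

### 2.2 The linearized equations

Consider the Riemannian metric $\bar g=f\,d\tau^2+dr^2/f+r^2\gamma$. Indices $a,b$ refer to $(\tau,r)$ and $i,j,k$ to the sphere. Curvature components are taken in orthonormal frames.

The curvature operator of $\bar g$ is diagonal. With $F=1-f$, the planes of type $ij$, $ai$ and $ab$ have sectional curvatures $F/r^2$, $F'/2r$ and $F''/2$. The variation of (2.1) is therefore

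$$
\delta\mathcal E_{AB}=\sum_{C\ne A,B}w_{ABC}\,\delta R_{ACBC}\quad(A\neq B),\qquad
\delta\mathcal E_{AA}=-\sum_{\substack{C<D\\ C,D\ne A}}w_{ACD}\,\delta R_{CDCD}. \tag{2.6}
$$

Here $w_{ABC}=\sum_k kc_k\Pi_{k-1}$, where $\Pi_{k-1}$ is the average product of the curvatures of $k-1$ disjoint frame planes avoiding $A,B,C$. Write $w_0,w_1,w_2$ for the weights of triples of type $abi$, $aij$, $ijk$. The terms in these averages are the terms of the Leibniz rule for the derivatives of $T=\sum_k kc_kr^{n+1-2k}F^{k-1}$, so

$$
w_0=\frac{T}{r^{n-1}},\qquad w_1=\frac{T'}{(n-1)r^{n-2}},\qquad w_2=\frac{T''}{(n-1)(n-2)r^{n-3}} . \tag{2.7}
$$

All three tend to $1$ at infinity.

The following is a Riemannian version of the characteristic analysis of Reall, Tanahashi and Way [16].

**Lemma 1.** *Under (H1) and (H2), the kernel of the principal symbol of $\delta\mathcal E$ at a real covector $\xi\ne0$ consists of the tensors $\xi_{(A}X_{B)}$. If $\xi$ has no component along the sphere, (H1) suffices.*

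*Proof.* Choose a frame with $e_0,e_1$ in the $(\tau,r)$ plane and $e_2,e_I$ along the sphere, such that $\xi=xe_1+ye_2$. Normalize $x^2+y^2=1$ and let $e_\perp=ye_1-xe_2$. Put $M_{AB}=h_{AA}h_{BB}-h_{AB}^2$.

By (2.6), each triple of frame directions contributes its three-dimensional Einstein symbol, multiplied by its weight. The quadratic form of the symbol is thus a nonzero multiple of

$$
w_0M_{0\perp}+(w_0x^2+w_1y^2)\sum_IM_{0I}+w_1\sum_IM_{\perp I}+(w_1x^2+w_2y^2)\sum_{I<J}M_{IJ}.
$$

This depends only on the restriction of $h$ to $\xi^\perp$, and we must show that it is nondegenerate there. The components $h_{0\perp}$, $h_{0I}$, $h_{\perp I}$ and the trace-free part of $h_{IJ}$ decouple, with nonzero coefficients. On the remaining variables $h_{00}$, $h_{\perp\perp}$ and $h_{IJ}=u\delta_{IJ}$, the Hessian has determinant

$$
(n-1)w_0\Big[nw_0w_1x^2+\big(2(n-1)w_1^2-(n-2)w_0w_2\big)y^2\Big]. \tag{2.8}
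$$

By (2.7), the coefficient of $y^2$ is a positive multiple of $2T'^2-TT''$. ∎

## 3. Black hole properties

There are $N=\lfloor (n+1)/2\rfloor$ rotation planes, with angles $\phi_j$ and direction cosines $\mu_j$. By a *regular black hole* with area $\mathcal A$ and angular velocities $\Omega_j$ we mean a smooth Lorentzian solution of (2.1) on $\mathbb R_t\times(r_h,\infty)\times S^n$ with the following properties.

1. The fields $\partial_t$ and $\partial_{\phi_j}$ are Killing, $dt$ is timelike and $dr$ is spacelike.
2. The solution extends analytically through a bifurcate Killing horizon at $r=r_h$, generated by $\partial_t+\sum_j\Omega_j\partial_{\phi_j}$. The bifurcation surface is an $n$-sphere of area $\mathcal A$.
3. In an orthonormal frame of $g_{\rm AdS}=-(1+r^2)dt^2+dr^2/(1+r^2)+r^2\gamma$,
$$
g=g_{\rm AdS}+r^{-n-1}u+O(r^{-n-3/2}), \tag{3.1}
$$
where $u$ is continuous and depends only on the point of $S^n$.

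The surfaces of constant $r>r_h$ are then timelike and stationary, so every exterior point communicates with infinity. The conformal boundary is the static Einstein universe.

### 3.1 The global charges

Let $\hat u$ be the trace-free part of the restriction of $u$ to the boundary $\mathbb R\times S^n$. We define the mass and the angular momenta by the usual expressions linear in the asymptotic perturbation,

$$
E=\frac{n+1}{16\pi G}\oint_{S^n}\hat u(\partial_t,\partial_t),\qquad
J_j=-\frac{n+1}{16\pi G}\oint_{S^n}\hat u(\partial_t,\partial_{\phi_j}). \tag{3.2}
$$

They are finite by (3.1). On the ansatz of [4] they equal the counterterm charges $E^{(0)}$ and $J$ found there.

### 3.2 The quasi-Euclidean section

Fix a static solution satisfying (H1). Use $\sqrt{r-r_h}$ and $\theta=f'(r_h)\tau/2$ as polar coordinates on $\mathbb R^2$. Then $\bar g$ is an analytic, asymptotically hyperbolic metric on $\mathcal M=\mathbb R^2\times S^n$. We call $\{0\}\times S^n$ the bolt, and denote the rotation angles on $\mathcal M$ by $\varphi_j$.

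Let $\Gamma=U(1)_\theta\times U(1)^N$. For equal spins and odd $n$, take instead $\Gamma=U(1)_\theta\times U(N)$ and all $\Omega_j$ equal. "Invariant" will mean $\Gamma$-invariant.

Let $C^k_s=r^{-s}C^{k,1/2}(\mathcal M,\bar g)$ be the weighted Hölder spaces of complex tensors. We fix

$$
\sigma=n+\tfrac34 .
$$

Choose a cutoff $0\le\chi(r)\le1$ that equals $0$ near the bolt and $1$ near infinity. For complex $b$ and $\Omega_j$ with $\operatorname{Re}b>0$, let $\Theta$ be the bundle automorphism acting on covariant tensors by

$$
d\tau\mapsto\big(1+(b-1)\chi\big)d\tau,\qquad d\varphi_j\mapsto d\varphi_j-ib\,\Omega_j\chi\,d\tau . \tag{3.3}
$$

Where $\chi=1$, with $b$ real and $\Omega_j$ imaginary, $\Theta$ acts on invariant tensors as a linear change of coordinates. By analyticity in $(b,\Omega)$, it commutes in that region with all natural differential operations on invariant metrics and tensors, for all values of the parameters.

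We shall look for invariant solutions $g=\Theta(\bar g+h)$ with $h\in C^4_\sigma$. For real $b,\Omega_j$, the *Lorentzian section* of $g$ is obtained by the substitution

$$
t=-ib\tau,\qquad \phi_j=\varphi_j+\Omega_jt . \tag{3.4}
$$

This preserves the field equations. The result is real if $g$ is fixed by the involution $\mathcal I$, defined as $\tau\mapsto-\tau$ followed by complex conjugation.

## 4. Existence results

**Theorem 1.** *Let a static black hole (2.3) satisfy (H1) and (H2). For all $(\mathcal A,\Omega_1,\dots,\Omega_N)$ near $(V_nr_h^n,0,\dots,0)$ there is a regular black hole with these data. The family is real analytic in the data and contains the static solution. At $\mathcal A=V_nr_h^n$,*

$$
J_j=\frac{V_n\,m}{8\pi G\,(1+r_h^{-2})}\,\Omega_j+O(|\Omega|^2), \tag{4.1}
$$

*so every sufficiently small vector $(J_1,\dots,J_N)$ occurs.*

*If $n$ is odd and only (H1) holds, the same is true for equal spins, and the solutions are $U(N)$-invariant.*

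**Corollary.** *In EGB theory with $0<\alpha<\ell^2/2$, the Boulware–Deser black hole of radius $r_h$ on the Einstein branch lies in such a family with independent spins in each of the following cases:*

- *$d=5$ and $(1+\alpha/r_h^2)^2<2(1-2\alpha/\ell^2)$;*
- *$d=6$ and $(1+\alpha/r_h^2)^2<5(1-2\alpha/\ell^2)$;*
- *$d\ge7$ and any $r_h>0$.*

*For $d=5$ it lies in a family with equal spins for every $r_h>0$.*

**Theorem 2.** *Let $d\ge5$. The parameter space of nonextremal Kerr–AdS black holes has a relatively closed subset of measure zero, outside which the following holds. Every Lovelock theory sufficiently close to Einstein gravity has a regular black hole with the same area and angular velocities as the given Kerr–AdS solution. Its metric is a convergent power series in the couplings, starting with the Kerr–AdS metric. For odd $d$ the same statement holds within the equal-spin family.*

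Sections 4.1 and 4.2 reduce both theorems to a linear statement, which is proved in Section 4.3. The proofs are completed in Sections 4.4 and 4.5.

### 4.1 The gauge-fixed operators

For a metric $g$ and a small real number $\epsilon$, put

$$
(SX)_{AB}=\nabla_{(A}X_{B)},\qquad (Dh)_B=-\nabla^Ah_{AB},\qquad Bh=Dh+\tfrac{1-\epsilon}2\,d\operatorname{tr}h .
$$

The formal adjoint of $B$ is $B^*X=SX-\frac{1-\epsilon}2(\operatorname{div}X)g$, and

$$
\mathcal N\equiv BS=DB^*=\tfrac12(\nabla^*\nabla-{\rm Ric})-\tfrac\epsilon2\,d\operatorname{div}. \tag{4.2}
$$

We write $B_0$ and $\mathcal N_0$ for these operators at $\epsilon=0$.

On hyperbolic space, (2.2) makes $\delta\mathcal E$ the linearized Einstein operator. There $\delta\mathcal E+B^*B$ equals

$$
P_\infty=\tfrac12\big(1-\tfrac12g\operatorname{tr}\big)\big(\Delta_L+2(n+1)\big)+B^*B-B_0^*B_0, \tag{4.3}
$$

where $\Delta_L$ is the Lichnerowicz Laplacian. We use (4.3) to define $P_\infty$ on $(\mathcal M,\bar g)$.

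We use the following results of Lee [13, Theorem C, Propositions D and E], for maps $C^{k+2}_s\to C^k_s$ on $(\mathcal M,\bar g)$.

- $\Delta_L+2(n+1)$ is Fredholm of index zero for $0<s<n+1$.
- $\nabla^*\nabla-{\rm Ric}$ on one-forms, which is asymptotic to $\nabla^*\nabla+n+1$, is Fredholm of index zero for $-1<s<n+2$.
- In these ranges each kernel equals the $L^2$ kernel.

By self-adjointness the range is the annihilator of the kernel, so the index is also zero on invariant tensors. For small $\epsilon$ the Fredholm and index statements persist for $P_\infty$ at $s=\sigma$, and for $\mathcal N$ at $s=1$ and $s=\sigma$.

The Ricci tensor of $\bar g$ need not be negative, so the usual argument for the injectivity of $\mathcal N_0$ is not available. This is the reason for introducing $\epsilon$.

**Lemma 2.** *For all small $\epsilon\ne0$, the operator $\mathcal N$ of $\bar g$ is injective on $C^3_1$. In Einstein gravity this also holds for $\epsilon=0$.*

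*Proof.* Suppose there are kernel elements $X_k$ of unit norm for a sequence $0\ne\epsilon_k\to0$. Since $\mathcal N_0$ is Fredholm, a subsequence converges in norm to some $X\neq0$ with $\mathcal N_0X=0$. This $X$ belongs to $C^3_{n+3/2}$, so we may integrate by parts:

$$
0=\langle\mathcal NX_k,X\rangle=\tfrac{\epsilon_k}2\langle\operatorname{div}X_k,\operatorname{div}X\rangle .
$$

Hence $\operatorname{div}X=0$. Then $0=\langle\mathcal N_0X,X\rangle=\|SX\|^2$, so $X$ is a Killing field.

Along radial geodesics $X$ solves the Jacobi equation, with curvature tending to $-1$. A nonzero solution and its derivative cannot both be $O(r^{-2})$. Thus $X=0$, a contradiction.

In Einstein gravity $\mathcal N_0=\frac12(\nabla^*\nabla+n+1)$ is positive. ∎

Call an equivariant second-order operator $P$ *admissible* if:

- its symbol has only real nonzero eigenvalues at each real covector $\xi\ne0$ that annihilates the $\Gamma$-orbits;
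- on invariant tensors near infinity, it differs from $P_\infty$ by an operator whose coefficients decay with all their derivatives.

For operators on one-forms we replace $P_\infty$ by the operator $\mathcal N$ of $\bar g$.

**Lemma 3.** *An admissible operator has finite-dimensional kernel and closed range as a map $C^{k+2}_\sigma\to C^k_\sigma$ of invariant tensors. Its index is constant along norm-continuous paths of admissible operators.*

*Proof.* We use a standard device from the theory of transversally elliptic operators. Let $\zeta$ run over a basis of generators of $\Gamma$. The operator $P-ic\sum_\zeta\mathcal L_\zeta^2$ agrees with $P$ on invariant tensors. Its symbol is that of $P$ plus $ic\sum_\zeta\xi(\zeta)^2$.

Work over a compact set, with $|\xi|=1$. Near the covectors that annihilate the orbits, the symbol of $P$ has no eigenvalue on the imaginary axis. Away from them, $\sum_\zeta\xi(\zeta)^2$ is bounded below. So the modified operator is elliptic over this compact set when the real constant $c$ is large.

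Combining interior Schauder estimates [17] with the Fredholm estimate for the model operator near infinity gives

$$
\|v\|_{C^{k+2}_\sigma}\le C\big(\|Pv\|_{C^k_\sigma}+\sup\nolimits_{\mathcal K}|v|\big) \tag{4.4}
$$

for invariant $v$ and a compact set $\mathcal K$. Thus $P$ is semi-Fredholm, and the index of such operators is locally constant. ∎

### 4.2 The nonlinear problem

Let $g_*=\Theta_*(\bar g+h_*)$ be an invariant solution of (2.1), fixed by $\mathcal I$, with real parameters $b_*>0$ and $\Omega_*$. Assume that:

- $h_*\in C^k_\sigma$ for all $k$;
- $g_*$ is analytic near the bolt and Riemannian on it;
- its Lorentzian section is a regular black hole.

Put

$$
\hat g=\Theta(\bar g+h_*),\qquad g=\hat g+\Theta v,
$$

and define

$$
\Phi(v,b;\mathcal A,\Omega,W)=\Big(\Theta^{-1}\big[\mathcal E(g)+B_g^*B_{\hat g}(g-\hat g)\big],\ \ {\rm Area}_g({\rm bolt})-\mathcal A\Big). \tag{4.5}
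$$

Here $v\in C^4_\sigma$ is invariant, and $W$ ranges over polynomials satisfying (2.2).

Near infinity $\Theta$ drops out of (4.5), and the hyperbolic metric solves (2.1) for each such $W$. It follows that $\Phi$ maps into $C^2_\sigma\times\mathbb C$. It is holomorphic near $g_*$, since its first component is polynomial in the metrics, their inverses and their derivatives.

Let $P$ be the derivative of the first component with respect to $v$ at $g_*$, and let $L=D_{(v,b)}\Phi$ there. We call $g_*$ *nondegenerate* if $P$ is admissible and both $L$ and $\Theta_*^{-1}\mathcal N_{g_*}\Theta_*$ are invertible on invariant tensors of weight $\sigma$.

**Proposition 1.** *If $g_*$ is nondegenerate and $\epsilon$ is small, there is a regular black hole for all real $(\mathcal A,\Omega,W)$ near the data of $g_*$. The pair $(v,b)$ and the charges (3.2) depend analytically on the data.*

*Proof.* The implicit function theorem gives a locally unique solution $(v,b)$ of $\Phi=0$, holomorphic in the data. We check the required properties in turn.

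*Field equations.* Let $X=B_{\hat g}(g-\hat g)$. Since $\mathcal E(g)$ is divergence-free, $D_gB^*_gX=0$. The operator $\Theta^{-1}\mathcal N_g\Theta:C^3_\sigma\to C^1_\sigma$ is close to an invertible one. Hence $X=0$ and $\mathcal E(g)=0$.

*Reality and regularity.* For real data, $\Phi$ commutes with $(v,b)\mapsto(\mathcal Iv,\bar b)$. Uniqueness shows that $b$ is real and $\mathcal Ig=g$.

The equation for $v$ is elliptic near infinity. On the remaining compact set it becomes elliptic after we add the term $-ic\sum_\zeta\mathcal L_\zeta^2v$, which vanishes. So $v$ is smooth. Near the bolt the system is analytic, and Morrey's theorem [18] shows that $g$ is analytic there.

*The horizon.* Put $z=\sqrt{r-r_h}\,e^{i\theta}$. Near the bolt, an invariant analytic metric is a combination of $dz\,d\bar z$ and of products of $\bar z\,dz$, $z\,d\bar z$ and one-forms on $S^n$. Its coefficients are analytic in $z\bar z$ and the point of $S^n$. They are real because $\mathcal Ig=g$.

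The substitution (3.4) replaces $z$ and $\bar z$ by the real coordinates

$$
z_\mp=\sqrt{r-r_h}\;e^{\mp\kappa t},\qquad \kappa=\frac{f'(r_h)}{2b}>0 .
$$

The Lorentzian section is therefore analytic across $z_+z_-=0$. At $z_+=z_-=0$ it is a positive multiple of $dz_+dz_-$ plus a Riemannian metric on $S^n$. Since it is everywhere nondegenerate, its signature is Lorentzian throughout.

The field $\partial_t+\sum_j\Omega_j\partial_{\phi_j}$ equals $\kappa(z_+\partial_+-z_-\partial_-)$, which proves property 2. Positivity of $g$ on the slices of constant $\tau$, and of $g^{-1}(dr,dr)/f$, holds uniformly for $g_*$ and persists for small $v$. This proves property 1.

*Infinity.* Expand the equations for $g$ and $g_*$ about the hyperbolic metric and subtract. The nonlinear terms are $O(r^{-2\sigma})$, so $P_\infty v\in C^2_{2\sigma}$.

The operator $P_\infty$ commutes with all rotations of $S^n$, and obeys (4.4) without any invariance assumption. A derivative along a rotation costs one power of $r$, and $2\sigma-2\ge\sigma$. Applying (4.4) twice to difference quotients shows that the first and second rotational derivatives of $v$ lie in $C^2_\sigma$. As $v$ is independent of $\tau$, its orthonormal components satisfy

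$$
I(r\partial_r)\,v=O(r^{-\sigma-1}),
$$

where $I$ is the indicial operator of $P_\infty$, a second-order system with constant coefficients.

For $\epsilon=0$, the equation $Iv=0$ has solutions proportional to $r^{-s}$ for the following exponents [12]:

- $s=0$ and $s=n+1$ on trace-free tangential tensors;
- $s=-1$ and $s=n+2$ on mixed components;
- $s=\frac12\big(n+1\pm\sqrt{(n+1)(n+9)}\big)$ on the two scalar components.

The first block does not depend on $\epsilon$, because $B$ annihilates it at the indicial level. The other exponents depend continuously on $\epsilon$. So for small $\epsilon$ the only exponent with real part in $[\sigma,\sigma+1]$ is $n+1$.

Variation of constants gives $v=r^{-n-1}v_0+O(r^{-n-3/2})$, which is property 3. The coefficient $v_0$ is a bounded linear function of $(v,P_\infty v)\in C^4_\sigma\times C^2_{2\sigma}$. It is therefore analytic in the data, and so are the charges. ∎

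### 4.3 Stationary perturbations of the static solution

**Proposition 2.** *Under the hypotheses of either part of Theorem 1, and with $\epsilon$ as in Lemma 2, the solution $g_*=\bar g$ is nondegenerate.*

*Proof.* The operator $\mathcal N$ is injective and has index zero, so it is invertible.

*The index.* The symbol of $P=\delta\mathcal E+B^*B$ is real and symmetric. Suppose it annihilates $h$ at a covector $\xi\ne0$ that annihilates the orbits. Contracting with $\xi$ and using the ellipticity of $\mathcal N$, we see that the symbol of $B$ annihilates $h$. Lemma 1 then gives $h=\xi_{(A}X_{B)}$, and the ellipticity of $\mathcal N=BS$ gives $X=0$. In the equal-spin case $\xi$ has no component along the sphere, so (H2) is not needed. Thus $P$ is admissible.

Now replace each $w_j$ by the power $(w_j)^s$, $0\le s\le1$, and interpolate the lower-order terms linearly. This preserves the inequality $w_0w_2/w_1^2<2(n-1)/(n-2)$. It therefore joins $P$ to $P_\infty$ through admissible operators. Hence $P$ and $L$ have index zero, and it remains to show that $L$ is injective.

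*Reduction to modes.* Let $(v,b_1)$ be in the kernel of $L$. We may take it to be real, and $v\in C^k_\sigma$ for all $k$. Taking the divergence of the linearized equation gives $\mathcal NBv=0$, so $Bv=0$. Consequently

$$
h=v+2b_1\chi f\,d\tau^2
$$

solves $\delta\mathcal E=0$ and does not change the area of the bolt.

As in the Einstein case [19, 20], we expand in tensor, vector and scalar harmonics on $S^n$. Each component satisfies these equations separately. We shall show that $b_1=0$, and that each component has the form $SX$ with $X$ smooth and in $C^3_{\sigma-2}\subset C^3_1$. Then $\mathcal NX=BSX=0$, and Lemma 2 gives $X=0$, so $v=0$.

*Tensor modes.* Let $h_{ij}=r^2H(r)Y_{ij}$, with $Y_{ij}$ transverse and trace-free and $-\nabla_\gamma^2Y_{ij}=k_T^2Y_{ij}$. The off-diagonal curvature variations are

$$
\sum_a\delta R_{aiaj}=-\tfrac12\Big[(fH')'+\frac{2f}rH'\Big]Y_{ij},\qquad
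\sum_k\delta R_{kikj}=\tfrac12\Big[\frac{k_T^2+2}{r^2}H-\frac{(n-2)f}{r}H'\Big]Y_{ij}.
$$

Equations (2.6) and (2.7) give

$$
(r^2T'fH')'=\frac{k_T^2+2}{n-2}\,rT''H .
$$

Multiply by $H$ and integrate over $(r_h,\infty)$. The boundary terms vanish, and (H1) gives $H=0$.

*Vector modes.* Let $Y_i$ be divergence-free with $-\nabla_\gamma^2Y_i=k_V^2Y_i$. Then $k_V^2\ge n-1$, with equality exactly for Killing fields. A gauge vector of norm $O(r^{1-\sigma})$ removes $h_{ij}$ and leaves $h_{ai}=r^2A_aY_i$. With $\mathcal F=dA$,

$$
\sum_b\delta R_{abib}=\frac{\nabla^b(r^3\mathcal F_{ab})}{2r^2}Y_i,\qquad
\sum_j\delta R_{ajij}=\tfrac12\Big[(n-1)\mathcal F_{ab}\nabla^br+\frac{k_V^2-n+1}{r}A_a\Big]Y_i .
$$

Put $c_V=(k_V^2-n+1)/(n-1)\ge0$. The $ai$ equations become

$$
f\,(r^3TA_\tau')'=c_V\,r^2T'A_\tau,\qquad c_VA_r=0. \tag{4.6}
$$

Smoothness gives $A_\tau(r_h)=0$, and $A_\tau=O(r^{-\sigma})$. Multiplying by $A_\tau/f$ and integrating gives $A_\tau=0$. If $c_V=0$, the remaining term $A_r$ is removed by the gauge vector $(\int_r^\infty A_r\,dr)\,Y^i\partial_i$.

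*Scalar modes: the equations.* Let $\Delta_\gamma Y=-n\lambda Y$, where $\lambda=l(l+n-1)/n$. Consider gauge vectors

$$
X=X^aY\partial_a+\Lambda(r)\operatorname{grad}_\gamma Y .
$$

For $l\ge2$, choose $\Lambda=O(r^{-\sigma})$ to remove the trace-free part of $h_{ij}$. For $l\ge1$, then choose $X^a$ to remove $h_{ai}$. The vector $X$ is smooth, with norm $O(r^{2-\sigma})$. The perturbed metric becomes

$$
f(1+2H_0Y)d\tau^2+2H_1Y\,d\tau\,dr+(1+2H_2Y)\frac{dr^2}f+r^2(1+2KY)\gamma .
$$

For distinct $i,j,k$, its curvature variations are

$$
\begin{aligned}
&(\delta R_{\tau i\tau j},\ \delta R_{rirj},\ \delta R_{kikj})=-r^{-2}(H_0,\ H_2,\ K)\,Y_{;ij},\\
&\delta R_{\tau r\tau i}=-\frac{\sqrt f}{r^2}\big[\dot H_0+(\nu-1)H_0-\nu H_2\big]Y_{;i},\qquad
\delta R_{jrji}=-\frac{\sqrt f}{r^2}\big[\dot K-H_2\big]Y_{;i},\\
&\delta R_{r\tau ri}=\frac{(fH_1/r)'}{2\sqrt f}\,Y_{;i},\qquad
\delta R_{j\tau ji}=\frac{\sqrt f\,H_1}{2r^2}\,Y_{;i},\\
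&\sum_i\delta R_{\tau i\tau i}=\frac{nf}{r^2}\Big[\frac{\lambda H_0}f-\dot H_0-\nu\dot K+2\nu H_2\Big]Y,\\
&\sum_{i<j}\delta R_{ijij}=\frac{n(n-1)f}{r^2}\Big[\frac{(\lambda-1)K}f-\dot K+H_2\Big]Y .
\end{aligned}
$$

For $l\ge1$ the $\tau i$ equation is $(TfH_1/r)'=0$, so regularity at the bolt gives $H_1=0$. Since $(n-1)w_1/w_0=p$ and $(n-2)w_2/w_1=q$, the $ij$, $ri$ and $rr$ equations are

$$
H_0+H_2+qK=0\qquad(l\ge2), \tag{4.7}
$$

$$
\dot H_0+p\dot K=(1-\nu)H_0+(\nu+p)H_2\qquad(l\ge1), \tag{4.8}
$$

$$
\dot H_0+(\nu+p)\dot K=(2\nu+p)H_2+\frac{\lambda H_0+p(\lambda-1)K}{f}\qquad(l\ge0). \tag{4.9}
$$

*Scalar modes with $l\ge2$.* Put $Q=H_0+pK$ and $\beta=2p-q$. Condition (H2) says that $\beta>0$. Eliminate $H_2$ using (4.7). Equation (4.8), and the difference of (4.9) and (4.8), give

$$
\dot Q=(1-2\nu-p)Q+\nu\beta K,\qquad
\nu\dot K=\Big(\frac\lambda f-1\Big)Q+\Big(p-\frac pf-\nu q\Big)K .
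$$

The coefficient $\lambda/f-1$ changes sign. To remove this difficulty, set $Z=K-Q/(\nu+p)$. Using (2.5), the system becomes

$$
\begin{aligned}
\dot Q&=\Big(1-2\nu-p+\frac{\nu\beta}{\nu+p}\Big)Q+\nu\beta Z,\\
\dot Z&=\frac1{\nu f}\Big(\lambda-1+\frac{\nu^2}{(\nu+p)^2}\Big)Q+\Big(\frac{p(1-1/f)}\nu-q-\frac{\nu\beta}{\nu+p}\Big)Z .
\end{aligned}
$$

By (2.5) again, the sum of the two diagonal coefficients is $-r\frac{d}{dr}\ln(rT'/\nu)$. Therefore

$$
\frac{d}{dr}\Big(\frac{rT'}{\nu}QZ\Big)=T'\Big[\beta Z^2+\Big(\lambda-1+\frac{\nu^2}{(\nu+p)^2}\Big)\frac{Q^2}{\nu^2f}\Big]. \tag{4.10}
$$

At the bolt, $Q$ and $Z$ are bounded and $1/\nu\to0$. At infinity they are $O(r^{2-\sigma})$, so $rT'QZ/\nu=O(r^{3/2-n})\to0$. The right side of (4.10) thus integrates to zero. Since $\beta>0$ and $\lambda>1$, we get $Q=Z=0$. Hence $H_0=H_2=K=0$.

*Scalar modes with $l=1$.* Now the Hessian of $Y$ is $-Y\gamma$, and $\Lambda$ is still free. The function $K-H_0/\nu$ is smooth because $f'>0$, and it is $O(r^{-\sigma})$ in the original gauge. It is unchanged by $X^a$ and shifted by a nonzero constant multiple of $\Lambda$. We use $\Lambda=O(r^{-\sigma})$ to set $H_0=\nu K$.

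With $\lambda=1$, the difference of (4.9) and (4.8) gives

$$
H_2=\dot K-\Big(\nu-1+\frac1f\Big)K .
$$

Substituting this in (4.8) and using (2.5) leaves $\nu K/f=0$. So $K=H_0=H_2=0$.

*The mode $l=0$.* The area condition gives $K(r_h)=0$. Thus $rK\partial_r$ is a smooth gauge vector, and it removes $K$. Smoothness gives $H_1=O(r-r_h)$, and the vector $(\int_r^\infty H_1f^{-1}dr)\,\partial_\tau$ removes $H_1$. Both vectors have norm $O(r^{-\sigma})$.

The $\tau\tau$ equation is now $(TfH_2)'=0$. Since $H_2$ is bounded at the bolt, $H_2=0$. By (4.9), $H_0$ is constant, and its limit at infinity is $b_1$. Smoothness at the bolt requires $H_0(r_h)=H_2(r_h)$. Hence $H_0=b_1=0$.

*Equal spins.* The $U(N)$-invariant one-forms on $S^n$ are multiples of the Hopf form $\eta$, which is a unit Killing form. The invariant symmetric tensors are spanned by $\gamma$ and the transverse trace-free tensor $\eta^2-\gamma/n$. Scalar modes with $l\ge1$ do not occur, so (H2) is not used. ∎

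### 4.4 Small rotation at finite coupling

*Proof of Theorem 1.* Existence and analyticity follow from Propositions 1 and 2. To obtain (4.1), put

$$
\omega_j(r)=\Omega_j\,\frac{1+\psi(r)}{1+r_h^{-2}},\qquad
v_1=-2ir^2\sum_j\mu_j^2\big[(1-\chi)\Omega_j-\omega_j\big]d\varphi_j\,d\tau .
$$

Since $\omega_j(r_h)=\Omega_j$, the tensor $v_1$ is smooth at the bolt. It lies in $C^4_\sigma$, is transverse and trace-free, and does not change the area.

Adding the first variation of $\hat g$ with respect to $\Omega$ gives vector modes with $c_V=0$ and $A_\tau\propto\Omega_j-\omega_j$. These solve (4.6), by (2.4). They are the first-order solutions of Kim and Cai [8]. Since $L$ is invertible, $v=v_1+O(|\Omega|^2)$ and $b=1+O(|\Omega|^2)$.

To first order, therefore, $g_{t\phi_j}=-r^2\mu_j^2\omega_j$. We have $1+\psi\sim m/r^{n+1}$ and $\oint\mu_j^2=2V_n/(n+1)$. Substitution in (3.2) gives (4.1). ∎

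By uniqueness, the solutions are also invariant under $(t,\phi_j)\mapsto(-t,-\phi_j)$. For $d=5$ and equal spins they therefore have the form assumed in [4].

*Proof of the Corollary.* Up to a constant factor,

$$
T=r^{n-1}(1+\alpha\psi),\qquad (1+\alpha\psi)^2=1-\frac{2\alpha}{\ell^2}+\frac{{\rm const}}{r^{n+1}},
$$

with a positive constant. Put

$$
x=\frac{n+1}2\Big(1-\frac{1-2\alpha/\ell^2}{(1+\alpha\psi)^2}\Big).
$$

Then $0<x<(n+1)/2$ and $\dot x=-x(n+1-2x)$. So $x$ is largest at the horizon, where $\psi=r_h^{-2}$. Using $pq=\dot p+p^2-p$, we find

$$
p=n-1-x,\qquad pq=(n-1)(n-2)-(n-4)x-x^2,\qquad p\beta=3\Big(x-\frac n2\Big)^2+\frac{n(n-4)}4 .
$$

In all cases $p>0$. Conditions (H1) and (H2) amount to $q>0$ and $\beta>0$.

- For $n=3$ we have $q=1+x$ and $\beta=3(1-x)$. So (H1) always holds, and (H2) holds when $x(r_h)<1$.
- For $n=4$ we have $pq=6-x^2$ and $p\beta=3(x-2)^2$. Both are positive when $x(r_h)<2$.
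- For $n\ge5$ we have $pq>(n-3)(n-5)/4\ge0$ and $p\beta>0$.

These are the stated ranges. ∎

### 4.5 Finite rotation at small coupling

We recall the Kerr–AdS metrics [3] in Boyer–Lindquist coordinates that do not rotate at infinity. Let $e=n+1-2N$ and $\Xi_j=1-a_j^2>0$. Let $\tilde\mu_1,\dots,\tilde\mu_{N+e}$ be direction cosines, with $a_{N+1}=0$ when $e=1$. Define

$$
V=\varrho^{e-2}(1+\varrho^2)\prod_{j\le N}(\varrho^2+a_j^2),\qquad
U=\frac{\varrho^2V}{1+\varrho^2}\sum_j\frac{\tilde\mu_j^2}{\varrho^2+a_j^2},\qquad m_K=V(\varrho_+).
$$

The metric with horizon at $\varrho=\varrho_+>0$ is

$$
g_{\rm AdS}+\frac{m_K}U\Big(\sum_j\frac{\tilde\mu_j^2}{\Xi_j}(dt-a_jd\phi_j)\Big)^2+\frac{m_KU\,d\varrho^2}{V(V-m_K)} . \tag{4.11}
$$

Here $g_{\rm AdS}$ has radial coordinate $y$ and direction cosines $\mu_j$, given by $\Xi_jy^2\mu_j^2=(\varrho^2+a_j^2)\tilde\mu_j^2$.

The surface gravity is $\kappa=(1+\varrho_+^2)V'(\varrho_+)/(2m_K)$. When $\kappa>0$, the metric has the usual analytic Kruskal extension in corotating angles. Let $\mathcal U$ be the set of $(\varrho_+,a_j)$ with $\kappa>0$. It is connected, because $\kappa$ is positive at $a=0$ and decreases with each $a_j^2$.

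*Proof of Theorem 2.* We first place all these metrics on one manifold. Let $\bar g$ be Schwarzschild–AdS with $r_h=1$, and take $\epsilon=0$. The horizon of (4.11) is an ellipsoid $y=y_+$, where $y_+$ is a positive analytic function on $S^n\times\mathcal U$. Put

$$
r=y+(1-y_+)\exp(y_+-y).
$$

For $y\ge y_+$ we have $\partial r/\partial y>0$. Moreover, $r=1$ on the horizon, and $r-y$ decays exponentially.

Apply (3.4) in reverse, with $b=f'(1)/2\kappa$ and the angular velocities of (4.11). This gives a complex solution $g_*=\Theta_*(\bar g+h_*)$ on $\mathcal M$. The Kruskal extension shows that it is analytic near the bolt and Riemannian on it. At infinity, the orthonormal components of the last two terms of (4.11) are $y^{-n-1}$ times analytic functions of $1/y$, the angles and the parameters. Thus $g_*$ meets the assumptions of Section 4.2, and $h_*\in C^k_\sigma$ is analytic on $\mathcal U$.

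The symbols of $\mathcal N$ and $P$ at $g_*$ are conjugate to

$$
\tfrac12g_*^{-1}(\xi,\xi)\qquad\text{and}\qquad \tfrac12g_*^{-1}(\xi,\xi)\big(1-\tfrac12g_*\operatorname{tr}\big).
$$

Let $\xi\ne0$ be real and annihilate the orbits. The slices of constant $t$ in (4.11) are spacelike, and their normal is a combination of $\partial_t$ and the $\partial_{\phi_j}$. So $\xi$ annihilates this normal, and $g_*^{-1}(\xi,\xi)>0$ away from the bolt. The same holds on the bolt, where $g_*$ is Riemannian. Both operators are therefore admissible on all of $\mathcal U$.

At $(\varrho_+,a)=(1,0)$ we have $g_*=\bar g$, which is nondegenerate by Proposition 2. By Lemma 3, $L$ and $\Theta_*^{-1}\mathcal N_{g_*}\Theta_*$ form analytic families of Fredholm operators of index zero on $\mathcal U$.

After a finite-dimensional reduction, the set where either operator fails to be invertible is locally the zero set of an analytic determinant. The interior of this set is therefore both open and closed in $\mathcal U$. It omits $(1,0)$, so it is empty. Hence the set is closed and has measure zero.

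At every other point, Proposition 1 applies with $W$ as the varying parameter. A theory close to Einstein gravity is brought to the form (2.2) by a small rescaling, analytic in the couplings. For equal spins, the same argument applies with $\Gamma=U(1)\times U(N)$. ∎

## 5. Further remarks

Theorems 1 and 2 establish the equal-spin black holes of Brihaye and Radu near both limits from which their numerical construction starts. They also give solutions with distinct angular momenta, in five and higher dimensions and with higher Lovelock terms.

The theorems are local in parameter space. We have no explicit bound on the allowed rotation in Theorem 1 or on the allowed coupling in Theorem 2, so they do not certify the particular numerical profiles of [4]. The regime where both spin and coupling are large remains open, as do extremal horizons.

In five dimensions, the restriction (H2) reflects a change of type of the equations. If $(1+\alpha/r_h^2)^2>2(1-2\alpha/\ell^2)$, the determinant (2.8) vanishes near the horizon at real covectors in the plane of the radial and polar directions. The stationary problem with unequal spins is then no longer elliptic. This is also the range of the known scalar-type instability of the static black hole at large multipole number [15, 16, 21]. It would be interesting to know whether regular black holes with unequal spins exist there.
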